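\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tM}{\widetilde{\cal M}}
\newcommand{\tG}{\tilde G}
\newcommand{\tH}{\tilde H}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\U}{{\rm U}}
\newcommand{\Lie}{{\rm L}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Tw}{{\rm Tor}^{\wedge}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof\,:}\quad}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1\,:}\quad}
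\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{On Fox and augmentation quotients in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H$ be a subgroup of a group $G$. We describe the groups $Q_n(G,H)=I^{n-1}(G)I(H)/I^n(G)I(H)$ functorially for every $n$, with no hypothesis on $G$ or $H$. Each is the quotient of an enveloping module by a finite tower of operators, which are defined on torsion products of subquotients of $G$ and are all given by one formula. For $G=N\rtimes T$ and $H=G,N,T$ this removes the restrictions in a theorem of Hartl, namely $n\le 4$ with one summand excepted, or torsion-free filtration quotients. We deduce a version of Quillen's theorem for Fox quotients and identify the rational Fox subgroups of any pair. We also show that, for finitely generated $G$, Quillen's map is an isomorphism over $\Z$ if and only if the torsion subgroup of the Lie ring of $G$ is locally cyclic.
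\end{abstract}

\noindent{\large\bf Introduction.}\quad Let $I(G)$ be the augmentation ideal of the integral group ring $\Z(G)$. The augmentation quotients $Q_n(G)=I^n(G)/I^{n+1}(G)$ govern the dimension subgroups of $G$. For a subgroup $H$, the Fox quotients $Q_n(G,H)=I^{n-1}(G)I(H)/I^n(G)I(H)$ play the same part for the Fox subgroups $G\cap(1+I^n(G)I(H))$. Quillen \cite{Qu} mapped the enveloping ring of the Lie ring of $G$ onto $\bigoplus Q_n(G)$ and showed that the kernel is a torsion group. This kernel vanishes in degrees at most $2$ \cite{BG}, and in all degrees if the lower central quotients are torsion-free; see \cite{Hartley}, \cite{ST} and \cite[Theorem 1.2]{Ha}. Beyond this, progress has been made one degree at a time. Tahara \cite{Ta3}, \cite{Ta4} found $Q_3(G)$ and $Q_4(G)$ for finite $G$, and Hartl \cite{Q3}, \cite{Fox2} found $Q_3(G)$ and $Q_3(G,H)$ in general.

For a semidirect product $G=N\rtimes T$ and $H=G,N,T$, results of Tahara \cite{Ta} and Khambadkone \cite{Kh} split $Q_n(G,H)$ into summands attached to one factor and mixed summands. After partial results of Khambadkone and of Karan and Vermani \cite{KV2}, \cite{KV3}, Hartl \cite{Ha} determined all summands for $n\le3$ and the mixed ones for $n=4$. He left one summand of $Q_4(G,N)$ open, and treated larger $n$ under torsion-freeness assumptions.

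Here we treat all degrees at once, for any subgroup of any group. We first enlarge the lower central series of $H$, without changing the Fox quotients, so that it takes account of the position of $H$ in $G$. This leads to an enveloping module $W$ which maps onto $\bigoplus Q_n(G,H)$. We then show that the whole kernel comes from one source: the identity $(a-1)\cdot e(b-1)=e(a-1)\cdot(b-1)$, for elements $a,b$ whose classes are killed by $e$. The result is a tower of natural quotients leading from $W_n$ to $Q_n(G,H)$. For the mixed summands of a semidirect product a single exact sequence suffices in each degree. These results are in section 2. In section 3 we deduce that the kernel is a torsion group, roughly halve the range in which torsion-freeness is assumed in \cite{Ha}, and decide exactly when Quillen's map is bijective.

The method owes much to earlier work. The lowest of our operators are Hartl's, and so is the format of a tower \cite{Ha}. Our way of counting the degree of a product underlies the solution of Fox's problem for free groups by Yunus \cite{Yu} and Hurley \cite{Hu}, and also the relations of \cite{Fox2}. Filtered relations of a free presentation were used by Sjogren \cite{Sj}. Spectral sequences and derived functors of symmetric powers were applied to these questions in \cite{Gr}, \cite{HMP}, \cite{MP}. Like the degree four result of \cite{Ha}, our description is recursive: the domain of an operator is the kernel of its predecessor in the degree below. It is not a closed formula for the invariants of $Q_n(G,H)$. Such a formula seems unlikely, since homotopy groups of spheres enter into dimension quotients \cite{BM}.

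Section 1 contains the constructions, sections 2 and 3 state the results, and sections 4 and 5 prove them.

\section{Preliminary constructions and results}

We write $[a,b]=a^{-1}b^{-1}ab$. Tensor and torsion products are taken over $\Z$, and $S(A)=\bigoplus_r{\rm SP}^r(A)$ is the symmetric algebra of an abelian group $A$. By \cite[V.6]{ML}, $\Tor(A,B)$ is generated by symbols $\langle x,e,y\rangle$ with $e\ge1$, $ex=0$ and $ey=0$. The defining relations are additivity in $x$ and in $y$, together with
\begin{equation}\label{ML}
\langle x,ee',y\rangle=\langle ex,e',y\rangle\ \mbox{ if } e'y=0,\qquad
\langle x,ee',y\rangle=\langle x,e,e'y\rangle\ \mbox{ if } ex=0 .
\end{equation}
Let $\Tw(A)$ be the quotient of $\Tor(A,A)$ by the elements $\langle x,e,x\rangle$. It vanishes if the torsion subgroup of $A$ is locally cyclic.

An {\em N-series}\/ $\cG$ of $G$ is a descending chain of subgroups $G_{(i)}$ with $G_{(1)}=G$ and $[G_{(i)},G_{(j)}]\subset G_{(i+j)}$. The lower central series is written $\gamma=(G_i)$. For $n\ge1$ let $I^n_\cG(G)$ be spanned by the products $(g_1-1)\cdots(g_r-1)$ with $g_i\in G_{(l_i)}$ and $\sum l_i\ge n$, and let $I^0_\cG(G)=\Z(G)$. Put $Q_n^\cG(G)=I^n_\cG(G)/I^{n+1}_\cG(G)$. The graded Lie ring $\Lie^\cG(G)=\bigoplus G_{(i)}/G_{(i+1)}$ has an enveloping ring $\U\Lie^\cG(G)$, and $\bar g\mapsto\overline{g-1}$ extends to Quillen's epimorphism
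\[ \theta^\cG\colon\ \U\Lie^\cG(G)\lra\bigoplus_{n\ge0}Q_n^\cG(G). \]
We quote two known results.

\begin{thm}[Lazard {\cite[Chapter I]{La}}]\label{lazard}
Let $G$ be free on a set whose elements $x$ carry weights $l_x\ge1$, and let $\cG$ be the smallest N-series with $x\in G_{(l_x)}$ for all $x$. Then $\Lie^\cG(G)$ is the free Lie ring on this set, hence free abelian, and $\theta^\cG$ is an isomorphism.
\end{thm}

\begin{thm}[Tahara, Khambadkone; see {\cite[Theorem 1.1]{Ha}}]\label{split}
Let $G=N\rtimes T$. Let $\cN$ be the N-series $N_{(1)}=N$, $N_{(i+1)}=[N_{(i)},G]$ of $N$, and put $\Lambda_i=I^i_\cN(N)$. With $i,j\ge1$, put
\[ \cK_n=\sum_{i+j=n}\Lambda_i\,I^j(T),\qquad \cK'_n=\sum_{i+j=n}I^i(T)\,\Lambda_{j-1}I(N). \]
Then for $n\ge2$
\begin{eqnarray*}
Q_n(G)&=&Q_n^\cN(N)\ \oplus\ Q_n(T)\ \oplus\ \cK_n/\cK_{n+1},\\
Q_n(G,T)&=&Q_n(T)\ \oplus\ \cK_n/\cK_{n+1},\\
Q_n(G,N)&=&\Lambda_{n-1}I(N)/\Lambda_nI(N)\ \oplus\ \cK'_n/\cK'_{n+1}.
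\end{eqnarray*}
\end{thm}

By a {\em pair}\/ we mean a group $G$ with an N-series $\cG$, together with a subgroup $H$ with an N-series $\cH$ such that $H_{(i)}\subset G_{(i)}$. Morphisms of pairs respect both series. As in \cite{Ha}, put
\[ \cF^n=\sum_{j=1}^n I^{n-j}_\cG(G)\,I(H_{(j)}),\qquad Q_n^{\cG\cH}=\cF^n/\cF^{n+1}. \]
If $\cH=\gamma$ then $\cF^n=I^{n-1}_\cG(G)I(H)$, and if $(H,\cH)=(G,\cG)$ then $\cF^n=I^n_\cG(G)$. So all Fox and augmentation quotients have this form.

Put $G_{k,l}=H_{(k)}\cap G_{(l)}$ for $k,l\ge1$, and $G_{0,l}=G_{(l)}$. A {\em type}\/ is a couple $(k,l)$ with $0\le k\le l$ and $l\ge1$. Its {\em defect}\/ is $l-k$ if $k\ge1$, and $\infty$ if $k=0$. We call the pair {\em saturated}\/ if
\begin{equation}\label{sat}
[G_{k,l},G_{k',l'}]\subset H_{(\min(k+l',\,k'+l))}
\end{equation}
for all types with $k,k'\ge1$. For instance, $(G,\cG;G,\cG)$ is saturated.

\begin{lem}\label{saturation}
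For any pair, put $H_{[1]}=H$. For $m\ge2$ let $H_{[m]}$ be generated by $H_{(m)}$ and the groups
\[ [H_{[k]}\cap G_{(l)},\,H_{[k']}\cap G_{(l')}] \]
with $1\le k,k'<m$, $l\ge k$, $l'\ge k'$ and $\min(k+l',k'+l)\ge m$. Then the $H_{[m]}$ form an N-series, and the resulting pair is saturated and has the same groups $\cF^n$.
\end{lem}

\pf If $k\ge m$, then replacing $k$ by $m-1$ preserves the other inequalities; likewise for $k'$. By induction it follows that the series descends and that the restriction $k,k'<m$ can be dropped. This gives (\ref{sat}). Also $H_{[m]}\subset G_{(m)}$, and the case $l=k$, $l'=k'$ shows that we have an N-series. Finally, $\cF^m$ is a left ideal, so the elements $h\in H$ with $h-1\in\cF^m$ form a subgroup. The identity
\begin{equation}\label{comm}
(a-1)(b-1)-(b-1)(a-1)=ba\,([a,b]-1)
\end{equation}
shows by induction on $m$ that this subgroup contains $H_{[m]}$.\eop

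The lemma is functorial, so {\em from now on all pairs are saturated}. Write $\fg=\Lie^\cG(G)$ and $\fh=\Lie^\cH(H)$. The {\em enveloping module}\/ $W=\bigoplus W_n$ is the quotient of the graded left $\U\fg$-module $\U\fg\ot\fh$ by the submodule generated by the elements
\begin{equation}\label{W}
\bar a\ot\bar b-\epsilon\,\bar b\ot\bar a-1\ot\overline{[a,b]}\ \in\ (\U\fg\ot\fh)_{l+k'} .
\end{equation}
Here $a\in G_{k,l}$ and $b\in G_{k',l'}$, for types with $k,k'\ge1$ and $l+k'\le l'+k$. We put $\epsilon=1$ in case of equality and $\epsilon=0$ otherwise. The class of $a$ is taken in $\fg_l$ on the left of the tensor sign and in $\fh_k$ on the right, and similarly for $b$. By (\ref{comm}), multiplication induces epimorphisms
\[ \theta_n\colon\ W_n\lra Q_n^{\cG\cH}. \]
The relations with $l=k$ and $l'=k'$ define the module $\U\fg\ot_{\U\fh}\bar\U\fh$ used in \cite{Fox2}, \cite{Ha}, where $\bar\U$ denotes the augmentation ideal. If $(H,\cH)=(G,\cG)$ the other relations are trivial, so that $W=\bar\U\fg$ and $\theta_n=\theta_n^\cG$.

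Next we organize the products which span $\cF^n$. A {\em word}\/ is a sequence $w=(g_1|\cdots|g_r)$ in which each letter $g_i$ comes with a type $(k_i,l_i)$, of defect $d_i$, such that $g_i\in G_{k_i,l_i}$ and $k_r\ge1$. Its {\em value}\/ is $(g_1-1)\cdots(g_r-1)$ and its {\em degree}\/ is
\[ m=l_1+\cdots+l_{r-1}+k_r . \]
Thus $\cF^n$ is spanned by the values of the words of degree at least $n$. Put $c=0$ if $k_1=\cdots=k_{r-1}=0$, and $c=k_1+\cdots+k_{r-1}+\min(l_r,m)$ otherwise. The {\em level}\/ of $w$ is the triple $s=(m,-r,c)$. Levels are ordered lexicographically. There are finitely many of each degree, and $s^+$ denotes the successor of $s$.

The word $w$ is {\em standard}\/ if $d_r\le d_i$ for all $i$. Its {\em shape}\/ is then the multiset of its types, except that for $c=0$ the last type is recorded as $(k_r,*)$. For a standard word with $c>0$, pick $i<r$ with $k_i\ge1$; then $l_r\le k_r+d_i<m$. Hence
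\begin{equation}\label{deg}
l_r<m,\qquad m=\sum_i l_i-\min_i d_i,\qquad c=\sum_i k_i+\min_i d_i .
\end{equation}
So the shape determines the level. Put
\[ G_{k,l}^+=G_{k+1,l}\,G_{k,l+1},\qquad G_{k,*}=H_{(k)},\qquad G_{k,*}^+=H_{(k+1)},\qquad B_\tau=G_\tau/G_\tau^+ . \]
The groups $B_\tau$ are abelian. For a multiset $\mu$ in which $\tau$ occurs $\mu(\tau)$ times, let
\[ S^\mu=\bigotimes_\tau{\rm SP}^{\mu(\tau)}(B_\tau),\qquad
D^\mu=\bigoplus_{\{\tau,\tau'\}\subset\mu}S^{\mu-\tau-\tau'}\ot\Tor_{\tau\tau'} . \]
Here $\Tor_{\tau\tau}=\Tw(B_\tau)$, and $\Tor_{\tau\tau'}=\Tor(B_\tau,B_{\tau'})$ for $\tau\ne\tau'$, each such couple being taken in one fixed order. Let $\Sigma_s$ and $D_s$ be the direct sums of the $S^\mu$ and of the $D^\mu$, respectively, over all shapes $\mu$ of level $s$.

Finally, let $\cM^s_n$ be the abelian group generated by the words of level at least $s$, subject to the following relations. In them $u$ and $v$ stand for possibly empty strings of letters.
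\begin{itemize}
\item[(R0)] Words of degree greater than $n$ are zero.
\item[(R1)] A word is unchanged if the type $(k,l)$ of a letter is replaced by a type $(k',l')$ with $k'\ge k$ and $l'\ge l$ such that the letter lies in $G_{k',l'}$.
\item[(R2)] $(u|ab|v)=(u|a|v)+(u|b|v)+(u|a|b|v)$, where $a$, $b$ and $ab$ have the same type.
\item[(R3)] $(u|a|b|v)-(u|b|a|v)=(u|[a,b]|v)+(u|ba|[a,b]|v)$. If $a,b$ have types $(k,l)$, $(k',l')$, then $[a,b]$ has type $(\min(k+l',k'+l),\,l+l')$ if $k,k'\ge1$ and type $(0,l+l')$ otherwise. The letter $ba$ has type $(0,1)$.
\end{itemize}
A relation is imposed only if all its terms are words of level at least $s$. The relations hold for the values of the words modulo $\cF^{n+1}$. Hence there are natural maps $\cM_n^{s^+}\to\cM_n^s\to\cF^1/\cF^{n+1}$, the second being {\em evaluation}.

\begin{lem}\label{top}
If $s$ is the least level of degree $n$, then $\cM^s_n\cong W_n$.
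\end{lem}

\pf Send a word $(g_1|\cdots|g_r)$ of degree $n$ to $\bar g_1\cdots\bar g_{r-1}\ot\bar g_r$. In the presence of (R0), relations (R1) and (R2) say precisely that a word is a multiadditive function of the classes $\bar g_i\in\fg_{l_i}$ for $i<r$ and $\bar g_r\in\fh_{k_r}$. Relation (R3) becomes the defining relation of $\U\fg$ if $v$ is non-empty, and (\ref{W}) if $v$ is empty.\eop

\section{The Fox and augmentation quotients of all degrees}

We first define the operators. Let $a\in G_\tau$ and $a^e\in G_\tau^+$. If $\tau=(k,l)$, write $a^e=a'a''$ with $a'$ of type $(k+1,l)$ and $a''$ of type $(k,l+1)$, and put
\[ \psi_e(a)=(a')+(a'')+(a'|a'')-\sum_{j=2}^e\binom ej(\underbrace{a|\cdots|a}_{j}). \]
If $k=l$, take $a''=a^e$ and omit the terms containing $a'$. If $\tau=(k,*)$, give $a$ the type $(k,k)$, take $a'=a^e$ of type $(k+1,k+1)$, and omit the terms containing $a''$. By the binomial theorem the value of $\psi_e(a)$ is $e(a-1)$.

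Now let $\omega=\bar g_1\cdots\bar g_p\ot\langle\bar a,e,\bar b\rangle$ be a generator of $D_s$. Arrange $g_1,\dots,g_p,a,b$ into a standard word $w$. Let $w_a$ arise from $w$ by substituting $\psi_e(a)$ for $a$, and $w_b$ by substituting $\psi_e(b)$ for $b$. All words occurring in $w_a$ and $w_b$ have level greater than $s$. Put
\begin{equation}\label{beta}
\beta_{s,n}(\omega)=w_b-w_a\ \in\ \cM_n^{s^+}.
\end{equation}

\begin{thm}\label{key}
For every level $s$ of degree at most $n$, formula {\rm(\ref{beta})} defines a natural homomorphism, and there is a natural exact sequence
\[ D_s\ \stackrel{\beta_{s,n}}{\lra}\ \cM_n^{s^+}\ \lra\ \cM_n^s\ \lra\ \Sigma_s\ \lra\ 0 . \]
For the least level $s$, evaluation is an isomorphism $\cM_n^s\cong\cF^1/\cF^{n+1}$.
\end{thm}

For $s$ of degree less than $n$, let $Z_{s,n}=\Ker(\beta_{s,n-1})\subset D_s$. The main result is the following.

\begin{thm}\label{tower}
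Let $n\ge1$, and let $s_1>\cdots>s_q$ be the levels of degree less than $n$. For every saturated pair, $\theta_n$ factors as a tower of natural quotients
\[ W_n=V_0\twoheadrightarrow V_1\twoheadrightarrow\cdots\twoheadrightarrow V_q=Q_n^{\cG\cH}, \]
whose steps are given by exact sequences
\[ Z_{s_i,n}\ \stackrel{\beta}{\lra}\ V_{i-1}\ \lra\ V_i\ \lra\ 0 . \]
Here $\beta$ is given by {\rm(\ref{beta})}, and its kernel is $Z_{s_i,n+1}$.
\end{thm}

Consider the case $(H,\cH)=(G,\cG)$. Then $B_{l,l}=B_{l,*}=\fg_l$ and all other $B_\tau$ vanish. The only non-zero groups $D_s$ are the components of degree $m$ of ${\rm SP}^{r-2}(\fg)\ot\Tw(\fg)$, one for each $m$ and $r$. For $a\in G_{(l)}$ the letter $a^e$ can be given the type $(l+1,l+1)$. Therefore
\begin{equation}\label{zero}
\beta_{s,m}=0\quad\mbox{for $s$ of degree $m$.}
\end{equation}
For $n=3$ there is one operator, defined on $\Tw(\fg_1)$; it is the map $\delta_1$ of \cite{Q3}. For $n=4$ there are three, defined on $\Tor(\fg_1,\fg_2)$, on $\fg_1\ot\Tw(\fg_1)$ and on $\Ker(\delta_1)$. They determine $Q_4^\cG(G)$ for all groups, finite or not.

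We turn to $G=N\rtimes T$. Let $W(N)$ be the enveloping module of the saturation of the pair $(N,\cN;N,\gamma)$. For the mixed summands we use the following construction. Let $X=X_1\supset X_2\supset\cdots$ and $Y=Y_1\supset Y_2\supset\cdots$ be filtered free abelian groups. The rule $\langle\bar x,e,\bar y\rangle\mapsto e\,x\ot y$ gives an isomorphism
\begin{equation}\label{torint}
\Tor(X/X_i,Y/Y_j)\ \cong\ \big((X_i\ot Y)\cap(X\ot Y_j)\big)\big/(X_i\ot Y_j),
\end{equation}
since both sides are the kernel of $X_i\ot(Y/Y_j)\to X\ot(Y/Y_j)$. Let $\Theta_n(X,Y)$ be the group of all families
\[ \omega_i\in\Tor(X/X_i,Y/Y_{n+1-i}),\qquad 1\le i\le n, \]
such that $\omega_i$ and $\omega_{i+1}$ have the same image in $\Tor(X/X_i,Y/Y_{n-i})$ for $1\le i<n$. Note that $\omega_1$ and $\omega_n$ are zero. If $y_i$ represents $\omega_i$ under (\ref{torint}), then $y_{i+1}-y_i\in X_i\ot Y_{n-i}$. We let $\delta(\omega)$ be the family of the classes of these differences.

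\begin{thm}\label{semi}
Let $G=N\rtimes T$ be any semidirect product and $n\ge2$. The summands $Q_n^\cN(N)$, $Q_n(T)$ and $\Lambda_{n-1}I(N)/\Lambda_nI(N)$ in Theorem \ref{split} are the quotients of $\U_n\Lie^\cN(N)$, $\U_n\Lie^\gamma(T)$ and $W_n(N)$ given by Theorem \ref{tower}. The mixed summands are given by the natural exact sequence
\[ \Theta_n(X,Y)\ \stackrel{\delta}{\lra}\ \bigoplus_{i=1}^{n-1}\frac{X_i}{X_{i+1}}\ot\frac{Y_{n-i}}{Y_{n-i+1}}\ \lra\ \frac{K_n}{K_{n+1}}\ \lra\ 0, \]
where $(X_i,Y_j,K_n)$ is either $(\Lambda_i,\,I^j(T),\,\cK_n)$ or $(I^i(T),\,\Lambda_{j-1}I(N),\,\cK'_n)$.
\end{thm}

For $n=4$ this one sequence replaces the three-step tower of \cite{Ha}.

We now spell out the summand $\Lambda_3I(N)/\Lambda_4I(N)$, which was left open there. The saturated series begins with $N_{[2]}=N_2$ and
\[ N_{[3]}=N_3[N_{(2)},N_{(2)}],\qquad N_{[4]}=[N_{[3]},N]\,[N_2\cap N_{(3)},N_{(2)}]\,[N_{(3)},N_{(3)}]. \]
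All $B_{0,l}$ vanish. By (\ref{deg}), the only groups which enter $D_s$ in degrees at most $3$ are
\[ A=B_{1,1}=\frac{N}{N_{(2)}},\qquad A'=B_{1,2}=\frac{N_{(2)}}{N_2N_{(3)}},\qquad A''=B_{2,2}=\frac{N_2}{N_2\cap N_{(3)}} . \]
Listing the shapes and dropping words of degree at least $5$ from (\ref{beta}), we obtain the following.

\begin{cor}\label{four}
The group $\Lambda_3I(N)/\Lambda_4I(N)$ is the quotient of $W_4(N)$ by four successive operators. The table gives $D_s$ and the image of $\langle\bar a,e,\bar b\rangle$, or of $\bar g\ot\langle\bar a,e,\bar b\rangle$.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
s&D_s&\beta_{s,4}\\ \hline
(3,-2,3)&\Tw(A')&(a|b')+(a|b'')-(a'|b)-(a''|b)\\
&\ \oplus\ \Tor(A'',A)&(a|b^e)-(a^e|b)-\binom e2(a|b|b)\\
(3,-2,2)&\Tor(A',A)&(a|b^e)-(a'|b)-(a''|b)-\binom e2(a|b|b)\\
(3,-3,3)&A\ot\Tw(A)&(g|a|b^e)-(g|a^e|b)+\binom e2\big((g|a|a|b)-(g|a|b|b)\big)\\
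(2,-2,2)&\Tw(A)&(a|b^e)-(a^e|b)+\binom e2\big((a|a|b)-(a|b|b)\big)\\
&&\qquad{}+\binom e3\big((a|a|a|b)-(a|b|b|b)\big)
\end{array} \]
\end{cor}

To see how such an expression is brought into $W_4(N)$, take $\omega=\sum_i\langle\bar a_i,e_i,\bar b_i\rangle$ in $\Tw(A')$. Apply (R3) to the words $(a_i|b_i'')$ and $(a_i'|b_i)$, which are not standard, and put $z=\prod_i[a_i,b_i''][b_i,a_i']\in N_{[3]}$. One finds that $\omega\in Z_{s,4}$ if and only if $z\in N_{[4]}$, and that in this case
\[ \beta(\omega)=1\ot\bar z+\sum_i\big(\bar a_i\ot\bar b_i'+\bar b_i''\ot\bar a_i-\bar b_i\ot\bar a_i'-\bar a_i''\ot\bar b_i\big). \]
If $A$ is torsion-free, these elements make up the whole kernel of $\theta_4$. For a normal subgroup of a free group, the analogue of $\Tw(A')$ occurs in the description of the third Fox subgroup by Mikhailov and Passi \cite{MP}.

\section{Fox and augmentation quotients under restrictions on torsion}

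Since the operators are defined on torsion products, we obtain a version of Quillen's theorem for Fox quotients.

\begin{thm}\label{quillen}
For every saturated pair and every $n\ge1$ the following hold.
\begin{itemize}
\item[\rm(i)] The kernel of $\theta_n\colon W_n\to Q_n^{\cG\cH}$ is a torsion group, and $Q_n^{\cG\cH}\ot\Q$ is isomorphic to the sum of the groups $\Sigma_s\ot\Q$ with $s$ of degree $n$.
\item[\rm(ii)] If $B_{k,l}$ is torsion-free for all types with $k+l<n$, then $\theta_n$ is an isomorphism.
\item[\rm(iii)] If $B_{k,l}$ is torsion-free for all types with $k+l\le n$, then $Q_n^{\cG\cH}$ has a natural finite filtration whose quotients are the $\Sigma_s$ with $s$ of degree $n$.
\end{itemize}
\end{thm}

Hartl \cite{Fox2} asked whether a certain list of relations suffices, modulo torsion, to pass from $\U\fg\ot_{\U\fh}\bar\U\fh$ to the Fox quotients. Part (i) gives a complete list in terms of the saturated series. We do not examine whether his list generates ours.

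\begin{cor}\label{foxsub}
For every saturated pair,
\[ G\cap(1+\Q\cF^{n+1})=\{h\in H\mid h^e\in H_{(n+1)}\mbox{ for some }e\ge1\}. \]
Under the hypothesis of Theorem \ref{quillen}{\rm(iii)} one has $G\cap(1+\cF^{n+1})=H_{(n+1)}$.
\end{cor}

Thus for any subgroup $H$ of any group $G$, the rational Fox subgroup $G\cap(1+\Q\,I^n(G)I(H))$ is the isolator in $H$ of the group $H_{[n+1]}$, formed as in Lemma \ref{saturation} from the two lower central series. For normal subgroups of free groups, compare \cite{Yu}, \cite{Hu}.

\begin{cor}\label{semitf}
Let $G=N\rtimes T$ and $n\ge2$.
\begin{itemize}
\item[\rm(a)] If $N_{(i)}/N_{(i+1)}$ and $T_i/T_{i+1}$ are torsion-free for $2i<n$, then there are natural isomorphisms
\[ Q_n(G)\cong\bigoplus_{i=0}^{n}\U_i\Lie^\cN(N)\ot\U_{n-i}\Lie^\gamma(T),\qquad
Q_n(G,T)\cong\bigoplus_{i=0}^{n-1}\U_i\Lie^\cN(N)\ot\U_{n-i}\Lie^\gamma(T). \]
\item[\rm(b)] If $T_i/T_{i+1}$ is torsion-free for $i\le n-2$, and the groups $B_{k,l}$ of the saturation of $(N,\cN;N,\gamma)$ are torsion-free for $k+l<n$, then there is a natural isomorphism
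\[ Q_n(G,N)\cong\bigoplus_{i=0}^{n-1}\U_i\Lie^\gamma(T)\ot W_{n-i}(N). \]
\end{itemize}
\end{cor}

In \cite{Ha}, the formulas in (a) require torsion-freeness for all $i\le n$, and $Q_n(G,N)$ is expressed by enveloping rings for all $n$ only when $N$ is free.

For $(H,\cH)=(G,\cG)$, Theorem \ref{quillen}(ii) says that $\theta^\cG_n$ is bijective if $\fg_i$ is torsion-free for $2i<n$. No index can be omitted from this range.

\begin{prop}\label{sharp}
If $i\ge1$ and $2i<n$, there is a group with an N-series $\cG$ such that $\fg_j$ is torsion-free for all $j\ne i$ and $\theta_n^\cG$ is not injective.
\end{prop}

For all degrees simultaneously there is an exact criterion. The case of finite abelian groups is due to Bachmann and Gr\"unenfelder \cite{BG}.

\begin{thm}\label{iff}
Let $\cG$ be an N-series of $G$ with finitely generated quotients. Then $\theta^\cG$ is an isomorphism if and only if the torsion subgroup of $\Lie^\cG(G)$ is locally cyclic.
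\end{thm}

Finite generation is needed only for the ``only if'' part. There it cannot be dropped, as $G=(\Q/\Z)^2$ shows.

\begin{cor}\label{semiiff}
Let $G=N\rtimes T$ be finitely generated. The multiplication map $\U\Lie^\cN(N)\ot\U\Lie^\gamma(T)\to\bigoplus_nQ_n(G)$ is bijective if and only if the torsion subgroup of $\Lie^\cN(N)\oplus\Lie^\gamma(T)$ is locally cyclic.
\end{cor}

\section{Proofs for section 2}

We begin with the rules for rearranging words. Let $R$ be a normal subgroup of $G$, and call a word {\em marked}\/ if one of its letters lies in $R$.

\begin{lem}\label{straight}
Let $s$ have degree at most $n$. In $\cM_n^s$, let $\equiv$ denote congruence modulo the marked words of level greater than $s$. The following hold for marked words of level $s$.
\begin{itemize}
\item[\rm(a)] A word which is not standard is $\equiv0$.
\item[\rm(b)] Two standard words which differ by a permutation of their typed letters are congruent.
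\item[\rm(c)] $(u|ab|v)\equiv(u|a|v)+(u|b|v)$, if these three words are marked and $a,b,ab$ have the same type.
\item[\rm(d)] A standard word is $\equiv0$ if a letter recorded as $(k,l)$ in its shape lies in $G_{k+1,l}$ or in $G_{k,l+1}$, or if a letter recorded as $(k,*)$ lies in $H_{(k+1)}$.
\end{itemize}
\end{lem}

\pf Consider (R3). The words on the right have higher level than the lower of the two on the left: the first has the same degree and fewer letters, and the second has larger degree. If the words on the left are marked, so are those on the right, because $R$ is normal. For non-empty $v$ the words on the left have the same level, so we may permute all letters except the last.

Now let $v$ be empty, and let $a,b$ have defects $d,d'$. The degree of $(u|b|a)$ exceeds that of $(u|a|b)$ by $d'-d$. If $d<d'$ we get $(u|a|b)\equiv0$, and (a) follows by moving a letter of defect less than $d_r$ to position $r-1$. If $d=d'$ and the words are standard, they have the same level by (\ref{deg}) and are congruent. This gives (b).

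Part (c) is (R2). For (d) use (R1). Raising $k_r$, or $l_i$ with $i<r$, raises the degree. Raising $k_i$ with $i<r$ raises $c$. Raising $l_r$ raises $c$ if $c>0$, by (\ref{deg}). If $k=l$, only $G_{l,l+1}$ need be considered, since it contains $G_{l+1,l}$. If $c=0$, the last letter can be given the type $(k_r,k_r)$ without changing the level, and then the type $(k_r+1,k_r+1)$.\eop

Take $R=G$, so that all words are marked. The lemma shows that writing the factors of a monomial as a standard word gives a natural epimorphism
\begin{equation}\label{sigma}
\Sigma_s\ \lra\ {\rm Coker}\big(\cM_n^{s^+}\to\cM_n^s\big).
\end{equation}
Next we cover the given pair by one for which no torsion occurs. Tildes refer to this cover.

\begin{lem}\label{cover}
There are a saturated pair $(\tG,\tH)$ and a morphism $\pi$ from it to $(G,H)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\pi(\tG_{k,l})=G_{k,l}$ for all $k,l$.
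\item[\rm(ii)] All $\tilde B_\tau$ are free abelian.
\item[\rm(iii)] For all $n$ and all $s$ of degree at most $n$, evaluation is injective on $\tM_n^s$, and {\rm(\ref{sigma})} is an isomorphism $\tilde\Sigma_s\cong\tM_n^s/\tM_n^{s^+}$.
\end{itemize}
\end{lem}

\pf Let $\tG$ be free on the couples $(g,(k,l))$ with $(k,l)$ a type and $g\in G_{k,l}$, and let $\pi$ send such a generator to $g$. Give this generator the weight $l$, and let $(\tG_{(l)})$ be the series of Theorem \ref{lazard}. By minimality, a homomorphism from $\tG$ to a group with an N-series respects the series as soon as it does so on the generators.

For $-1\le d<\infty$, let $p_d$ be the retraction of $\tG$ which kills the generators of defect greater than $d$ and fixes the others. Let $p$ be the retraction which kills just the generators with $k=0$, and put $\tH=p(\tG)$. These retractions preserve each $\tG_{(l)}$. Define the {\em components}\/ of $g\in\tG$ by
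\[ g_d=p_d(g)\,p_{d-1}(g)^{-1}\quad(0\le d<\infty),\qquad g_\infty=g\,p(g)^{-1}. \]
Almost all components are trivial, and $g=g_\infty\cdots g_1g_0$. We have $g_d\in K_d$, where $K_d=p_d(\tG)\cap\Ker(p_{d-1})$ for finite $d$ and $K_\infty=\Ker(p)$. An element of $K_d$ is its own $d$-component and has no other non-trivial one. For finite $d$, the group $K_d$ is generated by conjugates of generators of defect $d$, so $K_d\subset\tG_{(d+1)}$. Put
\[ \tH_{(k)}=\{g\in\tH\mid p_d(g)\equiv p_{d-1}(g)\bmod\tG_{(k+d)}\ \mbox{ for all }0\le d<\infty\}. \]
This is a subgroup of $\tG_{(k)}$, and $\tH_{(1)}=\tH$. Let $a\in\tG_{k,l}$ and $b\in\tG_{k',l'}$ with $k,k'\ge1$. Then
\[ [p_da,p_db]\equiv[p_{d-1}a,p_db]\bmod\tG_{(k+d+l')},\qquad
[p_{d-1}a,p_db]\equiv[p_{d-1}a,p_{d-1}b]\bmod\tG_{(k'+d+l)} . \]
So (\ref{sat}) holds. In particular the $\tH_{(k)}$ form an N-series.

(i) Fix a finite $d\ge0$ and put $P_l=H_{(\max(1,\,l-d))}\cap G_{(l)}$. By (\ref{sat}) this is an N-series of $H$. The map $\pi p_d$ sends each generator of weight $l$ into $P_l$, hence it sends $\tG_{(l)}$ into $P_l$. For $g\in\tH_{(k)}$ we obtain $\pi(g_d)=\pi p_d(g_d)\in P_{k+d}\subset H_{(k)}$. Thus $\pi(\tH_{(k)})\subset H_{(k)}$, and $\pi$ is a morphism of pairs. A generator of type $(k,l)$ lies in $\tG_{k,l}$, so (i) follows.

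(ii) For a type $(k,l)$ of defect $d$, let $C_{k,l}$ be the image of $K_d\cap\tG_{(l)}$ in $\tilde\fg_l$. The component maps induce orthogonal idempotents on $\tilde\fg_l$, and those with $l\le d<\infty$ are zero. Hence
\[ \tilde\fg_l=\bigoplus_{k=0}^lC_{k,l}, \]
and each $C_{k,l}$ is free abelian. Let $g\in\tG_{k,l}$. Its components of index greater than $d$ lie in $\tG_{k,l+1}$, and those of index less than $d$ lie in $\tG_{k+1,l}$. Therefore $g_d\in\tG_{(l+1)}$ implies $g\in\tG^+_{k,l}$, and the converse is clear from the definitions. So $g\mapsto g_d$ induces an isomorphism $\tilde B_{k,l}\cong C_{k,l}$. Likewise $g\mapsto(g_d)_{0\le d<\infty}$ induces $\tilde B_{k,*}\cong\bigoplus_{l\ge k}C_{k,l}$.

(iii) Choose a basis of each $C_{k,l}$, represent it by elements of $K_d\cap\tG_{(l)}$, and give these the type $(k,l)$. Order all these elements totally, so that larger defects come first. Call a word $(c_1|\cdots|c_r)$ in them {\em basic}\/ if $c_1\le\cdots\le c_r$. Basic words are standard. By (ii), those of level $s$ correspond to a basis of $\tilde\Sigma_s$. By (\ref{sigma}) and descending induction on $s$, the group $\tM_n^s$ is spanned by the basic words of level at least $s$. It remains to show that the basic words of degree at most $n$ have values which are linearly independent modulo $\tilde\cF^{n+1}$.

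Let $z$ be a combination of such words whose value lies in $\tilde\cF^{n+1}$. Choose $n'>n$ such that $l_1+\cdots+l_r\le n'$ for all words in $z$. By the spanning statement with $n'$ in place of $n$, there is a combination $z'$ of basic words of degree greater than $n$ such that the value of $z-z'$ lies in $\tilde\cF^{n'+1}\subset I_{\tilde\cG}^{n'+1}(\tG)$. Now apply Theorem \ref{lazard} and the Poincar\'e--Birkhoff--Witt theorem. The ordered products $(c_1-1)\cdots(c_r-1)$ with $\sum l_i\le n'$ are linearly independent modulo this ideal, and the other ordered products lie in it. Since $z$ and $z'$ have no word in common, $z=0$.\eop

\pfof{Theorem \ref{key}} Fix $n$ and drop it from the notation. Take the cover of Lemma \ref{cover}, and mark words by means of $R=\Ker(\pi)$. We regard all $\tM^s$ as subgroups of $\tilde\cF^1/\tilde\cF^{n+1}$. Let $J^s\subset\tM^s$ be spanned by the marked words of level at least $s$.

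\medskip\noindent{\bf Step 1: $\cM^s\cong\tM^s/J^s$.}\quad A word containing the letter $1$ vanishes in $\cM^s$. Indeed, by (R2) it is the negative of such a word of larger degree, and (R0) eventually applies. So $\pi$ induces a map $\tM^s/J^s\to\cM^s$. Conversely, by Lemma \ref{cover}(i) every word over $G$ lifts to a word over $\tG$ with the same types. By (R2), two lifts differ by an element of $J^s$. Each relation (R0)--(R3) lifts as well, so lifting defines an inverse map.

The ring $\Z(G)$ is a free $\Z(H)$-module, so $\cF^1\cong\Z(G)\ot_HI(H)$, and likewise for the cover. By right exactness, the kernel of $\tilde\cF^1\to\cF^1$ is
\[ \Z(\tG)I(R)I(\tH)+\Z(\tG)I(R\cap\tH). \]
This is the span of the values of the marked words. Since $\tilde\cF^{n+1}$ maps onto $\cF^{n+1}$, we get $\cM^s\cong\cF^1/\cF^{n+1}$ for the least level $s$.

For any $s$, the kernel and the cokernel of $\cM^{s^+}\to\cM^s$ are now identified with those of the natural map
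\[ \iota\colon\ J^s/J^{s^+}\ \lra\ \tM^s/\tM^{s^+}=\tilde\Sigma_s . \]
The identification of the kernel sends the class of an element of $J^s\cap\tM^{s^+}$ to its image in $\cM^{s^+}$.

\medskip\noindent{\bf Step 2: generators of $J^s/J^{s^+}$.}\quad Let $R_\tau=\Ker(\tilde B_\tau\to B_\tau)$. As $\tG_\tau^+$ maps onto $G_\tau^+$, we have $R_\tau=(R\cap\tG_\tau)/(R\cap\tG_\tau^+)$. Moreover
\begin{equation}\label{distr}
R\cap\tG_{k,l}^+=(R\cap\tG_{k+1,l})(R\cap\tG_{k,l+1}).
\end{equation}
To see this, let $ab\in R$ with $a\in\tG_{k+1,l}$ and $b\in\tG_{k,l+1}$. Then $\pi(a)=\pi(b)^{-1}$ lies in $G_{k+1,l+1}$, so it lifts to some $t\in\tG_{k+1,l+1}$, and $ab=(at^{-1})(tb)$.

Let $E_s$ be the direct sum of the groups $\tilde S^{\mu-\tau}\ot R_\tau$, for all shapes $\mu$ of level $s$ and all $\tau\in\mu$. By Lemma \ref{straight} and (\ref{distr}) there is an epimorphism
\[ \rho\colon\ E_s\ \lra\ J^s/J^{s^+} \]
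which sends $\bar g_1\cdots\bar g_{r-1}\ot\bar t$, with $t\in R\cap\tG_\tau$, to a standard word with letters $g_1,\dots,g_{r-1},t$. By Lemma \ref{straight}(b),
\begin{equation}\label{peiffer}
\rho(ux\ot y)=\rho(uy\ot x)\qquad\mbox{for }x\in R_\tau,\ y\in R_{\tau'} .
\end{equation}
The composite $\partial=\iota\rho\colon E_s\to\tilde\Sigma_s$ is multiplication. Hence ${\rm Coker}(\iota)={\rm Coker}(\partial)=\Sigma_s$, and $\Ker(\iota)=\rho(\Ker\,\partial)$.

\medskip\noindent{\bf Step 3: the kernel of $\partial$.}\quad For $u\in\tilde S^{\mu-\tau-\tau'}$, $x\in\tilde B_\tau$ and $y\in\tilde B_{\tau'}$ with $ex\in R_\tau$ and $ey\in R_{\tau'}$, put
\[ \{u;x,e,y\}=uy\ot ex-ux\ot ey\ \in\ \Ker\,\partial . \]
We claim that these elements generate $\Ker\,\partial$. By passing to a direct limit we may assume that the free abelian groups $\tilde B_\tau$ are finitely generated. Choose bases $(x_\alpha)$ of them and integers $e_\alpha\ge0$ such that the non-zero elements $e_\alpha x_\alpha$ form bases of the $R_\tau$. Then $E_s$ has a basis consisting of the elements $(M/x_\alpha)\ot e_\alpha x_\alpha$, where $M$ is a monomial in $\tilde\Sigma_s$ divisible by $x_\alpha$ and $e_\alpha>0$. The map $\partial$ sends this element to $e_\alpha M$, so we may treat each $M$ separately.

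The linear relations among finitely many positive integers $e_\alpha$ are generated by those which involve only two of them. This may be checked after localizing at a prime, where one $e_\alpha$ divides all the others. The generating relation between $e_\alpha$ and $e_{\alpha'}$ corresponds to $\{M/x_\alpha x_{\alpha'};x_\alpha,e,x_{\alpha'}\}$ with $e={\rm lcm}(e_\alpha,e_{\alpha'})$. This proves the claim.

The element $\rho\{u;x,e,y\}$ is additive in $u$, $x$ and $y$. By (\ref{peiffer}) it vanishes if $x\in R_\tau$, if $y\in R_{\tau'}$, or if $u$ has a factor in some $R_{\tau''}$. So it depends only on the images $\bar u,\bar x,\bar y$ over $G$. The relations (\ref{ML}) hold already in $E_s$, and $\{u;x,e,x\}=0$. We thus obtain an epimorphism
\[ D_s\lra\Ker(\iota),\qquad \bar u\ot\langle\bar x,e,\bar y\rangle\longmapsto\rho\{u;x,e,y\}. \]

\medskip\noindent{\bf Step 4: comparison with (\ref{beta}).}\quad Lift all letters occurring in (\ref{beta}), taking $1$ as the lift of an omitted letter. Then $\tilde a^e=t_a\tilde a'\tilde a''$ with $t_a\in R\cap\tG_\tau$, and the class of $t_a$ in $\tilde B_\tau$ is $e$ times that of $\tilde a$. By the binomial theorem, the lifted expression $\psi_e(a)$ has the value
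\[ e(\tilde a-1)-(t_a-1)-(t_a-1)(\tilde a'\tilde a''-1). \]
When substituted into the lifted word $\tilde w$, the last term gives a marked word of larger degree. The same applies to $b$. Let $x,y$ be the classes of $\tilde a,\tilde b$, and let $u$ be the product of the classes of the other letters. The terms $e\tilde w$ cancel, so $\tilde w_b-\tilde w_a$ lies in $J^s\cap\tM^{s^+}$ and represents
\[ \rho(uy\ot ex)-\rho(ux\ot ey)=\rho\{u;x,e,y\}. \]
Hence the epimorphism of Step 3 is given by (\ref{beta}). In particular, (\ref{beta}) is independent of all choices and defines a homomorphism onto the kernel of $\cM^{s^+}\to\cM^s$. Naturality is clear from the formula.\eop

\pfof{Theorem \ref{tower}} By Lemma \ref{top}, $W_n=\cM_n^{s_1^+}$. Let $V_i$ be the image of $W_n$ in $\cM_n^{s_i}$, that is, the span of the words of degree $n$. Then $V_q=Q_n^{\cG\cH}$ by the last assertion of Theorem \ref{key}. Write $s=s_i$. By definition $\cM_n^{s^+}/V_{i-1}=\cM_{n-1}^{s^+}$, and $\beta_{s,n}$ induces $\beta_{s,n-1}$ on this quotient. So $Z_{s,n}$ is the inverse image of $V_{i-1}$ under $\beta_{s,n}$. By Theorem \ref{key},
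\[ \Ker(V_{i-1}\to V_i)=V_{i-1}\cap\beta_{s,n}(D_s)=\beta_{s,n}(Z_{s,n}). \]
The kernel of $\beta_{s,n}$ is $Z_{s,n+1}$, and it is contained in $Z_{s,n}$.\eop

\pfof{Theorem \ref{semi}} The first assertion is Theorem \ref{tower}, combined with Lemma \ref{saturation}. For the second, note that multiplication embeds $I(N)\ot I(T)$ and $I(T)\ot I(N)$ into $\Z(G)$, since $N\cap T=1$. So in both cases $K_n=\sum_{i+j=n}X_i\ot Y_j$ inside $X\ot Y$, and the right-hand map is onto.

The representative $y_i$ is unique modulo $X_i\ot Y_{n+1-i}$. Hence the class of $y_{i+1}-y_i$ is well defined. The sum of these differences is $y_n-y_1\in K_{n+1}$, so the composite of the two maps is zero.

Conversely, let $z_i\in X_i\ot Y_{n-i}$, for $1\le i<n$, satisfy $\sum z_i\in K_{n+1}$. We may change each $z_i$ by an element of $X_{i+1}\ot Y_{n-i}+X_i\ot Y_{n+1-i}$ without changing its class, so we may assume that $\sum z_i=0$. Then for $1\le i\le n$
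\[ y_i=z_1+\cdots+z_{i-1}=-(z_i+\cdots+z_{n-1}) \]
lies in $(X\ot Y_{n+1-i})\cap(X_i\ot Y)$. Since $y_{i+1}-y_i=z_i$, the $y_i$ define an element of $\Theta_n(X,Y)$ which $\delta$ maps to the family of classes of the $z_i$.\eop

\section{Proofs for section 3}

\pfof{Theorem \ref{quillen}} All $D_s$ are torsion groups. So by Theorem \ref{key} the maps $\cM_n^{s^+}\to\cM_n^s$ are rationally injective, with cokernels $\Sigma_s$. This gives (i).

Next we show that $D_s=0$ for $s$ of degree $m$, provided that $B_{k,l}$ is torsion-free for $k+l\le m$. Consider two members of a shape of degree $m$. If one of them is $(0,l)$, then $l<m$. Otherwise they are types $(k,l)$ and $(k',l')$ with $k,k'\ge1$, and (\ref{deg}) gives $m\ge\max(k+l',k'+l)$. Hence $k+l\le m$ or $k'+l'\le m$. In each case one of the two groups is torsion-free, so the torsion product vanishes. Now (ii) follows from Theorem \ref{tower}, and (iii) from Theorem \ref{key}.\eop

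\pfof{Corollary \ref{foxsub}} The highest level of degree $m$ is $s=(m,-1,0)$, and $\cM_m^s=\Sigma_s=\fh_m$. By Theorem \ref{key} the kernel of $\fh_m\to Q_m^{\cG\cH}$ is a torsion group. Under the hypothesis of Theorem \ref{quillen}(iii) it is zero for $m\le n$.

Let $g-1\in\Q\cF^{n+1}$. Then $g$ fixes the coset $H$ in the permutation module $\Q(G/H)$, so $g\in H$. Suppose that $g^e\in H_{(m)}$ with $m\le n$. As $g^e-1\in\Q\cF^{m+1}$, the class of $g^e$ in $\fh_m$ has finite order. So a power of $g$ lies in $H_{(m+1)}$, and by induction a power lies in $H_{(n+1)}$. The same argument with $e=1$ proves the integral statement.

Conversely, let $h\in H$ and $h^e\in H_{(n+1)}$. Then $(1+h+\cdots+h^{e-1})(h-1)\in\cF^{n+1}$, and the first factor is invertible modulo $\Q I^n(G)$. Hence $h-1\in\Q\cF^{n+1}$.\eop

\pfof{Corollary \ref{semitf}} Tensor products and symmetric powers of torsion-free groups are torsion-free. So Theorem \ref{quillen}(iii) shows that $I(G)/I_\cG^{i}(G)$ is torsion-free whenever $\fg_1,\dots,\fg_{i-1}$ are.

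In (a), if $i+j=n+1$ then $2(i-1)<n$ or $2(j-1)<n$. So one of the groups $\Lambda_1/\Lambda_i$ and $I(T)/I^j(T)$ is torsion-free. In (b), the group $I(T)/I^i(T)$ is torsion-free for $i\le n-1$. In both cases $\Theta_n=0$. The formulas now follow from Theorems \ref{split} and \ref{semi}, because Theorem \ref{quillen}(ii) applies to each factor in all degrees which occur.\eop

\pfof{Proposition \ref{sharp}} Let $p>n$ be a prime and let $G$ be free abelian on $a,b$. Put $G_{(l)}=G$ for $l\le i$, $G_{(l)}=G^p$ for $i<l\le n-i$, and $G_{(l)}=1$ for $l>n-i$. The only non-zero quotients are $\fg_i=(\Z/p)^2$ and $\fg_{n-i}=\Z^2$, and $\U\fg=S(\fg)$.

For $g\in G$ we have $g^p-1=p(g-1)(1+y)+(g-1)^p$ with $y\in I(G)$. It follows that $p(g-1)\in I_\cG^{n-i}(G)$, and then that $p(g-1)\equiv g^p-1$ modulo $I_\cG^{n-i+1}(G)$. Hence
\[ (a-1)(b^p-1)\equiv p(a-1)(b-1)\equiv(b-1)(a^p-1)\bmod I_\cG^{n+1}(G). \]
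So $\theta_n^\cG$ kills the non-zero element $\bar a\ot\overline{b^p}-\bar b\ot\overline{a^p}$ of $\fg_i\ot\fg_{n-i}\subset\U_n\fg$.\eop

\pfof{Theorem \ref{iff}} If the torsion subgroup of $\fg$ is locally cyclic, then $\Tw(\fg_i)=0$ and $\Tor(\fg_i,\fg_j)=0$ for $i\ne j$. So all $D_s$ vanish and $\theta^\cG$ is bijective.

Conversely, let $\theta^\cG$ be bijective. We first show by induction on $n$ that all $\beta_{s,n}$ are zero. For $s$ of degree $n$ this is (\ref{zero}). For $s$ of smaller degree, $Z_{s,n}=D_s$ by induction, so $\beta_{s,n}$ is one of the operators in Theorem \ref{tower}. These vanish because $\theta_n$ is injective.

Suppose now that the torsion subgroup of $\fg$ is not locally cyclic. Then for some prime $p$ and some $j$, the $p$-torsion subgroup of $\fg_1\oplus\cdots\oplus\fg_j$ has rank $t\ge2$. Give $G/G_{(j+1)}$ the quotient series. Each $\fg_i$ is either preserved or killed by the projection, so the groups $D_s$ of $G$ map onto those of $G/G_{(j+1)}$. By naturality all operators of $G/G_{(j+1)}$ vanish, and its Quillen map is bijective too. We may therefore assume that $G_{(j+1)}=1$.

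Let $h$ be the torsion-free rank of $\fg$. Then $\fg\ot\Fp$ has dimension $h+t$. By the Poincar\'e--Birkhoff--Witt theorem over $\Fp$ there is $\varepsilon>0$ with
\begin{equation}\label{growth}
\sum_{m\le n}\dim\big(Q_m^\cG(G)\ot\Fp\big)=\sum_{m\le n}\dim\U_m(\fg\ot\Fp)\ \ge\ \varepsilon\,n^{h+t}
\end{equation}
for all large $n$.

On the other hand, $Q_m^\cG(G)$ is a subgroup of the finitely generated abelian group $A_m=\Z(G)/I_\cG^{m+1}(G)$. Hence $\dim(Q_m^\cG(G)\ot\Fp)\le\dim(A_m\ot\Fp)$. For $m\ge1$ let $q$ be a power of $p$ with $m<q\le pm$, and let $G^q$ be the subgroup generated by all $q$-th powers. Since $g^q-1=(g-1)^q$ in $\Fp(G)$, the algebra $A_m\ot\Fp$ is a quotient of $\Fp(G/G^q)$. The order of $G/G^q$ is at most that of $\fg/q\fg$, which is $O(q^h)=O(m^h)$. So the left-hand side of (\ref{growth}) is $O(n^{h+1})$. This contradicts $t\ge2$.\eop

\pfof{Corollary \ref{semiiff}} It is well known that $G_i=N_{(i)}T_i$, so $\Lie^\gamma(G)=\Lie^\cN(N)\oplus\Lie^\gamma(T)$ as a graded abelian group. For every Lie ring $L$, the graded ring of $\U L$ with respect to the length filtration is $S(L)$ \cite{Hi}. Hence multiplication is an isomorphism $\U\Lie^\cN(N)\ot\U\Lie^\gamma(T)\cong\U\Lie^\gamma(G)$. The map in the statement is this isomorphism followed by $\theta^\gamma$. The lower central quotients of $G$ are finitely generated, so Theorem \ref{iff} applies.\eop

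\end{document}
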